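\documentclass[a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{notations}{\begin{trivlist}\item[\hskip\labelsep\bfseries Notations]}{\end{trivlist}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial_t}
\newcommand{\dt}{\frac{d}{dt}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{Convex drops under the volume preserving mean curvature flow with Neumann free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
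We consider the volume preserving mean curvature flow of hypersurfaces of dimension $n\ge2$ that meet an arbitrary closed support hypersurface orthogonally. A convex initial drop of aspect ratio $\Lambda$ flows for all time and subconverges to a disc of constant mean curvature if its diameter is at most $\eps_0e^{-C\Lambda}$. The exponential is necessary: outside of a round ball there are convex drops of diameter at most $e^{-c\Lambda}$ that become singular in finite time. The limit is unique for generic and for analytic supports, but it need not be unique outside of a smooth strictly convex body in $\R^3$.
\end{abstract}

\section{Introduction}

A family of immersions $F:M^n\times[0,T)\to\R^{n+1}$ moves by the \emph{volume preserving mean curvature flow} if
\begin{equation}\label{flow}
\pt F=(h-H)\nu,\qquad h(t)=\frac1{|M_t|}\int_{M_t}H .
\end{equation}
Here $\nu$ is the outer unit normal and $H$ is the mean curvature. Gage \cite{Gage} for $n=1$ and Huisken \cite{Hu} for $n\ge2$ proved that closed strictly convex hypersurfaces stay convex under (\ref{flow}) and converge to round spheres.

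The gradient flow of the relative isoperimetric problem is obtained by adding a free boundary. Let $G\subset\R^{n+1}$ be a smooth domain, bounded or not, with compact boundary $\Sigma$. Let $N$ be the unit normal of $\Sigma$ that points into $G$. The \emph{Neumann free boundary conditions} are
\begin{equation}\label{bc}
\partial M_t\subset\Sigma,\qquad \mu=-N\ \text{ on }\partial M_t,
\end{equation}
where $\mu$ is the outer unit conormal. Stahl \cite{St1,St2} studied them for the mean curvature flow. For (\ref{flow}) with flat supports there are convergence theorems of Athanassenas \cite{At}, of Athanassenas and Kandanaarachchi \cite{AK}, and of Sinestrari and Weng \cite{SW}.

M\"ader-Baumdicker \cite{MB1} treated curves outside of a convex domain. She proved long time existence and subconvergence to a circular arc for embedded convex curves whose length $L_0$ and area $A_0$ satisfy $L_0\max\kappa_\Sigma<\frac45\arcsin(A_0/L_0^2)$. She investigated singularities in \cite{MB2}. With Neumayer, Park and Rupflin \cite{MNPR} she obtained exponential convergence under a nondegeneracy condition, and used the flow to prove stability for the exterior isoperimetric problem. These arguments are planar. For $n\ge2$ and a general curved support, the results we know of concern initial data that are already close to a small hemisphere. Bellettini and Fusco \cite{BF} showed that in $\R^3$ such a surface keeps its shape and slides approximately along the gradient of the mean curvature of $\Sigma$. Similar motions were found by Alikakos, Chen and Fusco \cite{ACF} for a diffuse interface in the plane, by Alikakos and Freire \cite{AF} for small spheres in Riemannian manifolds, and by Metsch \cite{Me} for the Willmore flow.

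In this article we treat convex initial data of arbitrary shape, for every $n\ge2$ and every $\Sigma$. A \emph{drop} is the closure $\Omega$ of a bounded domain in $G$ whose boundary consists of $D=\Omega\cap\Sigma$ and a smooth compact connected embedded hypersurface $M$. We require that $M\cap\Sigma=\partial M\ne\emptyset$ and that $M$ meets $\Sigma$ orthogonally. The drop is \emph{convex} if
\[
\la x-y,\nu(x)\ra\ge0\qquad\text{for all }x\in M,\ y\in\Omega .
\]
Its \emph{aspect ratio} $\Lambda$ and its \emph{volume radius} $r$ are defined by
\[
\Lambda=\frac{|M|\diam\Omega}{|\Omega|},\qquad |\Omega|=\tfrac12\omega_{n+1}r^{n+1},
\]
where $\omega_k$ is the volume of the unit ball in $\R^k$. For a curve, $\Lambda$ plays the role of $L_0^2/A_0$, so the condition in \cite{MB1} asks for a diameter of order $1/\Lambda$. We show that for $n\ge2$ the correct condition is exponential in $\Lambda$.

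The difficulty is that a curved support can destroy convexity, and that a small loss of convexity is amplified on thin cylindrical parts. We bound this amplification by the total loss of area. Our main tool is a two-point maximum principle that controls the defect of convexity and the diameter at the same time. It combines a two-point function in the spirit of Andrews \cite{An} with the reflections of Chow and Gulliver \cite{CG} and the shifted support function of Tso \cite{Tso}.

Section~\ref{S2} collects basic properties, and Section~\ref{S3} contains a curvature bound for star-shaped solutions. The maximum principle is proved in Section~\ref{S4}. In Section~\ref{S5} we deduce our main result, which makes no assumption on the size of the initial curvature.

\begin{theorem}\label{main}
Let $n\ge2$. There are constants $C_n=C_n(n)$ and $\eps_0=\eps_0(\Sigma)>0$ with the following property. Let $\Omega_0$ be a convex drop with aspect ratio $\Lambda$ and
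\begin{equation}\label{small}
\diam\Omega_0\le\eps_0\,e^{-C_n\Lambda}.
\end{equation}
Then the solution of (\ref{flow}), (\ref{bc}) exists for all time, and each $M_t$ bounds a drop $\Omega_t$. After a time $t_0\le C(\Sigma)\Lambda r^2$ the drops are convex and close to hemispheres of radius $r$. For every sequence $t_j\to\infty$ the hypersurfaces $M_{t_j}$ subconverge smoothly to an embedded disc of constant mean curvature which bounds a drop of volume $|\Omega_0|$.
\end{theorem}

Section~\ref{S6} shows that (\ref{small}) is optimal up to the values of the constants.

\begin{theorem}\label{sing}
Let $n\ge2$ and let $G$ be the exterior of the unit ball. There is $c_n>0$ and there are convex drops with arbitrarily large aspect ratio $\Lambda$ and diameter at most $e^{-c_n\Lambda}$ whose flow develops a curvature singularity in finite time.
\end{theorem}

In Sections~\ref{S7} and \ref{S8} we study the long time behaviour. Put $S=DN$ and $H_\Sigma=\tr S$. Let $p(t)$ be the point of $\Sigma$ nearest to the barycenter of $\Omega_t$.

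\begin{theorem}\label{motion}
If $\eps_0(\Sigma)$ is small enough, the solutions in Theorem~\ref{main} satisfy, for $t\ge t_0$ and with $C=C(\Sigma)$,
\[
\Big|p'+\frac{2\omega_n}{(n+2)\omega_{n+1}}\,r\,\nabla H_\Sigma(p)\Big|\le C\Big(r^2+\frac1r\,e^{-(t-t_0)/(Cr^2)}\Big).
\]
If $H_\Sigma$ is a Morse function, or if $\Sigma$ is real analytic, then $M_t$ converges smoothly as $t\to\infty$.
\end{theorem}

The law of motion extends that of \cite{BF} to all dimensions and to the initial data of Theorem~\ref{main}. In general, subconvergence cannot be improved to convergence.

\begin{theorem}\label{wander}
There are a smooth strictly convex body in $\R^3$ and a convex drop outside of it which satisfies (\ref{small}), such that the limits of $M_t$ as $t\to\infty$ form a circle of distinct spherical caps.
\end{theorem}

One coordinate calculation is postponed to the appendix.

\section{Notations and basic properties}\label{S2}

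\begin{notations}
We write $V=h-H$ for the normal velocity and $\|\cdot\|$ for the norm of $L^2(M_t)$. The second fundamental form $A$ is positive on spheres. Except in the Morse case of Theorem~\ref{motion}, the constants in Theorems~\ref{main} and \ref{motion} involve $\Sigma$ only through bounds for its derivatives and the width of a tubular neighbourhood. They are therefore uniform in compact families of supports.
\end{notations}

\begin{lemma}[Evolution equations]\label{evol}
The flow preserves the volume, and for $t>0$
\begin{gather}
\dt|M_t|=-\|V\|^2,\qquad(\pt-\Delta)\nu=|A|^2\nu,\qquad(\pt-\Delta)A^i_j=|A|^2A^i_j-h(A^2)^i_j,\label{ev1}\\
\dt\|V\|^2=-2\int_{M_t}\big(|\nabla V|^2-|A|^2V^2\big)-2\int_{\partial M_t}S(\nu,\nu)V^2+\int_{M_t}HV^3,\label{ev2}\\
|M_t|\,h'=\int_{\partial M_t}S(\nu,\nu)V+\int_{M_t}(H^2-|A|^2+hV)V.\label{ev3}
\end{gather}
\end{lemma}

\begin{proof}
For (\ref{ev1}) see \cite{Hu}. The first variation of area has no boundary term because of (\ref{bc}). We have $\pt H=-\Delta V-|A|^2V$, and the area element evolves with the factor $HV$. Differentiating $\la\nu,N\ra=0$ in time gives $\partial_\mu V=-S(\nu,\nu)V$. Now (\ref{ev2}) and (\ref{ev3}) follow by integration by parts, using $\int V=0$.
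\end{proof}

By the divergence theorem on $\Omega$ and on $M$, every drop satisfies
\begin{equation}\label{balance}
\int_M(h-H)\la X,\nu\ra=h\int_\Omega\Div X-\int_M\Div_MX+h\int_D\la X,N\ra-\int_{\partial M}\la X,N\ra
\end{equation}
for every vector field $X$ and every constant $h$. As in \cite{LMB}, we will use such an identity to estimate $h$ in $L^2$ with respect to time.

\begin{proposition}\label{exist}
The problem (\ref{flow}), (\ref{bc}) has a unique immersed solution on a maximal interval $[0,T)$. It is smooth for $t>0$ and of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$. If $Q\ge1$ and $|A|\le Q$ on $[t-Q^{-2},t]$, then $|\nabla^kA|\le C_kQ^{k+1}$ at time $t$. The constants $C_k$ are uniform for the dilated supports $\lambda^{-1}\Sigma$, $0<\lambda\le1$. If $T<\infty$, then $|A|$ is unbounded.
\end{proposition}

\begin{proof}
This is Stahl's theory \cite{St2}, with the nonlocal term added as in \cite[Section~2]{MB1}. We indicate why $h$ does not affect the estimates. If $|A|\le Q$, the local graph representations solve uniformly parabolic Neumann problems in which $h$ is a coefficient, and $|h|\le\sqrt nQ$. The divergence theorem for an extension of $N$ gives $|\partial M_t|\le CQ|M_t|$. Hence $|h'|\le CQ^3$ by (\ref{ev3}). Since (\ref{ev3}) contains no derivatives of $A$, the Schauder estimates can be iterated.
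\end{proof}

\begin{definition}
For $p\in\Sigma$ choose orthonormal coordinates with $p=0$ and $N(p)=e_{n+1}$. Let $\sigma_p$ be the parametrization of $\Sigma$ as a graph over $T_p\Sigma$, and put
\[
\Phi_p(x',z)=\sigma_p(x')+zN(\sigma_p(x')),\qquad\Phi_{p,\lambda}(x)=\lambda^{-1}\Phi_p(\lambda x).
\]
The \emph{double} $E$ of a drop $\Omega$ in the chart $\Phi_{p,\lambda}$ is the union of $\Phi_{p,\lambda}^{-1}(\lambda^{-1}\Omega)$ and its mirror image in the plane $\{z=0\}$.
\end{definition}

The chart depends smoothly on $\lambda$ and is the identity for $\lambda=0$. Thus $\|\Phi_{p,\lambda}-\mathrm{id}\|_{C^k(B_{20})}\le C_k\lambda$ for small $\lambda$. The induced metric $g$ satisfies $g_{i,n+1}=\delta_{i,n+1}$. So (\ref{bc}) means Euclidean orthogonality to $\{z=0\}$, and $\partial E$ is a closed $C^2$ hypersurface which is smooth up to this plane from either side.

\begin{lemma}\label{initial}
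Let $\Omega$ be a convex drop of sufficiently small diameter $\ell$. Then the nearest point projection onto $\Sigma$ maps $\Omega$ into $D$. For $p\in D$, the double in the chart $\Phi_{p,\ell}$ lies in $B_2$, and its Euclidean normal satisfies
\[
\la x-y,\nu(x)\ra\ge-C(\Sigma)\,\ell\qquad\text{for all }x\in\partial E,\ y\in E .
\]
\end{lemma}

\begin{proof}
Let $x=x'+zN(x')\in\Omega$ with $x'\in\Sigma$, and suppose $x'\notin D$. Let $q$ be a point of $D$ nearest to $x'$, and put $s=|x'-q|$. Then $q\in\partial M$, and the component of $x'-q$ in $T_q\Sigma$ is a positive multiple of $\nu(q)$. Therefore $\la x-q,\nu(q)\ra\ge s(1-C\ell)-Czs>0$, which contradicts convexity. So $x'\in D$.

For $x\in M$, convexity now gives $\la N(x'),\nu(x)\ra\ge0$. In the chart this says that $\nu_{n+1}\ge0$ on the upper half of $\partial E$. If $x$ and $y$ both lie in the upper half, the claim follows from convexity, because the chart is $C\ell$-close to the identity in $C^1$. Replacing $y$ by its mirror image increases $\la x-y,\nu(x)\ra$ by $2y_{n+1}\nu_{n+1}(x)\ge0$. The remaining cases follow by symmetry.
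\end{proof}

\section{A bound on the curvature}\label{S3}

For a family of doubles $E_t$ we denote the Euclidean barycenter by $b(t)$; it lies in $\{z=0\}$. We put $\psi=\la x-b,\nu\ra$ on $\partial E_t$. If $v$ is the Euclidean normal velocity, then
\begin{equation}\label{bprime}
b'=\frac1{|E_t|}\int_{\partial E_t}v\,(x-b).
\end{equation}

\begin{proposition}\label{curv}
Consider a solution on $[0,t_1)$ with support $\lambda^{-1}\Sigma$, $\lambda$ small, which consists of drops with doubles $E_t\subset B_{15}$ in a fixed chart $\Phi_{p,\lambda}$. Let $0<R\le1\le L$. Suppose that
\[
\diam E_t\le LR,\qquad\psi\ge R/L,\qquad\int_Ih^2\,dt\le L
\]
for all intervals $I\subset[0,t_1)$ of length at most $R^2$. Then $|A|^2\le C(L,\Sigma)\,(R^{-2}+t^{-1})$.
\end{proposition}

\begin{proof}
By shifting time, it suffices to bound $t|A|^2$ for $t\le R^2$. Suppose that there is a sequence of solutions for which this fails. Let $(x_j,t_j)$ maximize $t|A|^2$ on a suitable compact time interval starting at $0$, and let $Q_j=|A|(x_j,t_j)$. Then $t_jQ_j^2\to\infty$, hence $Q_jR_j\to\infty$, and $|A|^2\le2Q_j^2$ on $[t_j/2,t_j]$.

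Rescale parabolically by $Q_j$ around $(x_j,t_j)$. By Proposition~\ref{exist}, a subsequence converges smoothly to a complete solution of $\pt F=(h_\infty(t)-H)\nu$ on $(-\infty,0]$. Its curvature is bounded, with $|A|=1$ somewhere at time $0$, and $\int h_\infty^2\,dt\le L$. Its boundary, if there is one, meets a hyperplane orthogonally.

We have $|\partial E_t|\le(n+1)L|E_t|/R$, so (\ref{bprime}) gives $|b'|\le C(L)Q_j$. Thus $b$ moves by $o(R_j)$ during bounded rescaled time intervals. Let $e$ be the limit of the directions of $x_j-b(t_j)$, transported by the chart. The bound on $\psi$ shows that $q=\la\nu,e\ra\ge2\gamma$ on the whole limit flow, for some $\gamma=\gamma(L)>0$. In the case with boundary, $e$ is tangent to the hyperplane. So we may reflect and assume that there is no boundary.

We now argue as Ecker and Huisken \cite{EH}. By (\ref{ev1}), the function $u=|A|/(q-\gamma)$ satisfies, where it is positive,
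\[
\big(\pt-\Delta-2\nabla\log(q-\gamma)\cdot\nabla\big)u\le u\big(|h_\infty||A|-\gamma|A|^2\big)\le\frac{h_\infty^2}{2\gamma}u-\frac{\gamma^3}2u^3 .
\]
The geometry, the drift and $u$ are bounded. The maximum principle on $[-\tau,0]$ gives $u^2(\cdot,0)\le e^{L/\gamma}/(\gamma^3\tau)$ for every $\tau>0$. Hence $A=0$ at time $0$, a contradiction.
\end{proof}

\section{Preservation of almost convexity}\label{S4}

For a compact domain $E$ with $C^1$ boundary and barycenter $b$, and for $u\in\Sp^n$, let
\[
\sigma(u)=\max_{y\in E}\la y-b,u\ra,\qquad w(u)=\sigma(u)+\sigma(-u).
\]
Thus $w(u)$ is the width of $E$ in the direction $u$.

\begin{lemma}\label{geom}
We have $\sigma(u)\ge|E|/|\partial E|$. If $\sigma(\nu)\le2\psi$ on $\partial E$, then $E$ contains $\frac12(b+\operatorname{conv}E)$, and $w(\nu)\le C(n)\psi$ on $\partial E$.
\end{lemma}

\begin{proof}
Let $b=0$ and $K=\operatorname{conv}E$. Then
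\begin{equation}\label{depth}
\sigma(u)|E|=\int_E\big(\sigma(u)-\la y,u\ra\big)\,dy .
\end{equation}
The slices of $E$ orthogonal to $u$ have area at most $|\partial E|/2$. So the integral is at least $|E|^2/|\partial E|$.

Now assume $\sigma(\nu)\le2\psi$. If $y\in K$ and $y/2\notin E$, then the point $x\in E$ nearest to $y/2$ satisfies $\la y/2,\nu(x)\ra>\psi(x)$, which is impossible. So $\frac12K\subset E$. Let $y_-$ minimize $\la y,u\ra$ on $K$. On the subset $\frac14(y_-+K)$ of $E$, the integrand in (\ref{depth}) is at least $w(u)/4$. Hence $\sigma(u)\ge4^{-n-2}w(u)$.
\end{proof}

We call a drop \emph{controlled} if there is $p\in\Sigma$ such that on $M$
\[
|x-p|\le Cr,\qquad\la x-p,\nu\ra\ge r/C,\qquad|\nabla^kA|\le C_kr^{-k-1}\quad(k\ge0).
\]
Here $C$ and $C_k$ are the constants, depending on $\Sigma$, that are produced by the next proof.

\begin{proposition}\label{key}
There are constants $C_1=C_1(n)$ and $K=K(\Sigma)$ with the following property. Let $\Omega_0$ be a convex drop of diameter $\ell$, and let $t_*\ge0$ satisfy
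\begin{equation}\label{tstar}
K\ell\exp\big(C_1(\Lambda+t_*/r^2)\big)\le1 .
\end{equation}
Then the solution exists on $[0,t_*]$ and consists of drops. These are controlled for $(C_1\Lambda+1)r^2\le t\le t_*$.
\end{proposition}

\begin{proof}
We dilate so that the initial diameter is $1$, and we work in the chart of Lemma~\ref{initial}. Then $r\le1$. Let $\eps=C(\Sigma)\ell$ be a bound for the error in that lemma and for the $C^2$ distance on $B_{20}$ between $g$ and the Euclidean metric. In this proof $\nu$ and $A$ are the Euclidean normal and second fundamental form of $\partial E_t$, while $V$, $h$, $|M_t|$ and $|\Omega|$ keep their geometric meaning. The constants $C$ depend only on $n$. Put
\[
m=\frac{|M_t|}{|\Omega|},\qquad\varrho=\frac1{8m},\qquad d=\diam E_t .
\]
Then $m(0)=\Lambda$ and $m'=-\|V\|^2/|\Omega|$. The isoperimetric and isodiametric inequalities for $E_t$ give
\begin{equation}\label{iso}
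m\ge\frac1{Cr}\ge\frac1C,\qquad d\ge\frac rC .
\end{equation}
With a large constant $C_2=C_2(n)$, we define
\[
\delta(t)=C_2\,\eps\Lambda\exp\Big(C_2\int_0^t(m^2+|m'|)\Big)\ge\eps .
\]

For $e\in\Sp^n$ let $\iota_ey=y-2(\la y,e\ra-2)e$ be the reflection in the tangent plane of $B_2$ at $2e$. Call $(x,y,\iota)$ \emph{admissible} if $x\in\partial E_t$, $y\in E_t$, and either $\iota=\mathrm{id}$, or $\iota=\iota_e$ with $\la\nu(x),e\ra\le0$. On the compact set of admissible triples we consider
\[
W=\la x-\iota y,\nu(x)\ra+\delta\,\big(\psi(x)-\varrho\big).
\]
At $t=0$ we have $\la\iota y,\nu(x)\ra\le\la y,\nu(x)\ra$, because $E_0\subset B_2$. By (\ref{tstar}), $\eps\Lambda$ is small. So Lemmas~\ref{initial} and \ref{geom} give $\psi\ge\frac1{2\Lambda}-\eps\ge2\varrho$, and $W\ge-\eps+\delta\varrho>0$.

Let $J\subset[0,t_*]$ be the maximal interval containing $0$ on which the solution exists, consists of drops, and satisfies $E_t\subset B_{15}$, $\delta<\frac14$ and $W>0$. Steps 1 and 2 use only $W\ge0$ and $\delta\le\frac14$.

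\medskip
\emph{Step 1: the shape.} The choice $\iota=\mathrm{id}$ gives $\sigma(\nu)\le(1+\delta)\psi$. By Lemma~\ref{geom},
\begin{equation}\label{star}
\psi\ge2\varrho,\qquad w(\nu)\le C\psi .
\end{equation}
For a unit vector $u\ne\nu(x)$ choose $e=(u-\nu)/|u-\nu|$. Then $\la\nu,e\ra<0$ and $\la\iota_ey,\nu\ra=\la y,u\ra-2|u-\nu|$. So $R_t=\max_{E_t}|y|$ satisfies
\[
R_t\le\la x,\nu(x)\ra+4+\delta\psi(x)\le\la x,\nu(x)\ra+4+\tfrac12R_t\qquad\text{for all }x\in\partial E_t .
\]
Take for $x$ the point of $\partial E_t$ nearest to the origin. Then $\la x,\nu(x)\ra\le3$, because $E_t$ is too small in volume to contain $B_3$. Hence $R_t\le14$.

\medskip
\emph{Step 2: integral estimates.} We have $0<\psi\le d$ and $\int_{M_t}\psi\le C|\Omega|$, so $\|\psi\|^2\le Cd|\Omega|$. The coordinate field $X=x-b$ is tangent to the support. Inserting it into (\ref{balance}) gives
\begin{equation}\label{hbound}
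|h|\le C\big(m+(d|m'|)^{1/2}\big).
\end{equation}
From (\ref{bprime}) and the Cauchy--Schwarz inequality we get $|\la b',u\ra|\le Cw(u)(m|m'|)^{1/2}$. Also $\varrho'/\varrho=|m'|/m$. Together with (\ref{iso}) and (\ref{star}), these estimates yield
\begin{equation}\label{rates}
\frac1{\varrho^2}+\frac{|h|}\varrho+\frac{\varrho'}\varrho+\frac{|\la b',\nu\ra|}\psi\le C(m^2+|m'|).
\end{equation}

Next we show that an elongated drop loses area quickly. The convex hull of $E_t$ is symmetric in $\{z=0\}$. It therefore contains a segment of length at least $d/2$ whose direction $e$ is parallel or orthogonal to this plane. By (\ref{star}),
\[
d\,|\la\nu,e\ra|\le2w(\nu)\le C\psi,\qquad\text{and so}\qquad\int_{M_t}\la\nu,e\ra^2\le\frac{C|M_t|}{md}.
\]
The field $X=\la x-b,e\ra e-\frac1{n+1}(x-b)$ is tangent to the support. It satisfies $|\la X,\nu\ra|\le C\psi$, and in the metric $g$
\[
\Div X=O(\eps),\qquad\Div_MX=\frac1{n+1}-\la\nu,e\ra^2+O(\eps).
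\]
Dividing (\ref{balance}) by $|\Omega|$, we obtain
\[
m\Big(\frac1{n+1}-\frac C{md}-C\eps\Big)\le C\eps|h|+C|m'|^{1/2}.
\]
In view of (\ref{hbound}), there is $\Lambda_0=\Lambda_0(n)$ such that $m^2\le C|m'|$ whenever $md\ge\Lambda_0$. If $md<\Lambda_0$, then $m\le C/r$ by (\ref{iso}). Since $\int|m'|\le\Lambda$, we conclude that
\begin{equation}\label{total}
\int_0^t(m^2+|m'|)\le C(\Lambda+t/r^2).
\end{equation}

Moreover $(1/m)'\ge1/C$ as long as $md\ge\Lambda_0$, while $1/m\le Cr$. So $md<\Lambda_0$ at some time before $Cr\le C\Lambda r^2$, and from then on $m\le C/r$ by monotonicity. By (\ref{star}), $E_t$ then contains a ball of radius $r/C$. Lemma~\ref{geom} and the volume constraint give $dr^n\le Cr^{n+1}$. With (\ref{hbound}) we arrive at
\begin{equation}\label{late}
\psi\ge r/C,\qquad d\le Cr,\qquad\int_Ih^2\le C
\end{equation}
for $t\ge C\Lambda r^2$ and for intervals $I$ of such times with length at most $r^2$.

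\medskip
\emph{Step 3: the maximum principle.} Suppose that $W$ vanishes for the first time at $t>0$, at the triple $(x,y,\iota)$. If $\iota=\iota_e$ and $\la\nu(x),e\ra=0$, we may replace $\iota$ by the identity without changing $W$. So we can assume that admissibility persists for nearby points and times.

The point $y$ maximizes $\la\iota y,\nu(x)\ra$ on $E_t$. Hence $y\in\partial E_t$, the hypersurface $\iota\partial E_t$ has the outer normal $\nu(x)$ at $\iota y$, and its second fundamental form $A_y$ there is nonnegative. Write
\[
W=(1+\delta)q-\delta\varrho,\qquad q=\la x-\xi,\nu\ra,\qquad\xi=\frac{\iota y+\delta b}{1+\delta}.
\]
At $x$ we have $\nabla q=0$ and $(1+\delta)q=\delta\varrho$. Lemma~\ref{app} provides a symmetric matrix $a$ on $\nu(x)^\perp$, within $C\eps$ of the identity, such that for fixed $\xi$
\begin{equation}\label{qev}
\pt q\ge a\cdot\nabla^2q+h-2a\cdot A+q\,a\cdot A^2-C\eps(1+|h|+|A|).
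\end{equation}
Since $A_y\ge0$, the same lemma shows that the normal velocity at $y$ satisfies
\begin{equation}\label{vy}
v_y\le h-s^2\,a\cdot A_y+C\eps(1+|h|)\qquad\text{with a suitable }s=1-C\eps .
\end{equation}

Move $x$ with a tangent velocity $\zeta$, and move $\iota y$ with the velocity $s\zeta$. The second derivative of $W$ at its minimum is
\begin{equation}\label{second}
(1+\delta)\nabla^2q(\zeta,\zeta)-2sA(\zeta,\zeta)+s^2A_y(\zeta,\zeta)\ge0 .
\end{equation}
This remains true if $x\in\{z=0\}$, with all derivatives taken from the upper side. Indeed, $W$ is $C^1$ in $x$ across the plane, so its gradient vanishes. Then (\ref{second}) holds for all $\zeta$ pointing upwards, and hence for all $\zeta$ because it is quadratic.

Contract (\ref{second}) with $a$ and combine it with (\ref{qev}) and (\ref{vy}). The terms with $A_y$ cancel. Using $\eps\le\delta$ and $\varrho\le C$, we get
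\begin{align*}
(1+\delta)\pt q-v_y&\ge\delta h-2(\delta+1-s)\,a\cdot A+\delta\varrho\,a\cdot A^2-C\eps(1+|h|+|A|)\\
&\ge\delta\big(\tfrac12\varrho|A|^2-C|A|-C|h|-C\big)\ge-C\delta\big(\varrho^{-1}+|h|\big).
\end{align*}
Along the normal trajectories through $x$ and $y$ we have
\[
0\ge\dt W=(1+\delta)\pt q-v_y+\delta'(\psi-\varrho)-\delta\big(\varrho'+\la b',\nu\ra\big).
\]
Since $\psi-\varrho\ge\max\{\varrho,\psi/2\}$, inequality (\ref{rates}) gives $\delta'\le C\delta(m^2+|m'|)$, with $C$ independent of $C_2$. This contradicts the definition of $\delta$ if $C_2>C$.

\medskip
\emph{Step 4: conclusion.} By (\ref{total}) and (\ref{tstar}), we have $\delta\le\frac18$ on $J$ if $C_1$ and $K$ are large. By (\ref{star}), (\ref{hbound}) and (\ref{total}), Proposition~\ref{curv} applies on $J$ with $R=1$ and some finite $L$. So the solution continues smoothly beyond the right endpoint of $J$. The hypersurfaces $\partial E_t$ are radial graphs over $b(t)$ with a uniform Lipschitz bound. Thus $M_t$ still bounds a drop at this endpoint and slightly later. Steps 1 and 3 now show that $J=[0,t_*]$.

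For $t\ge C_1\Lambda r^2$, the bounds (\ref{late}) allow us to apply Proposition~\ref{curv} with $R=r$ and $L=L(n)$. Together with Proposition~\ref{exist}, this shows that the drops are controlled from the time $(C_1\Lambda+1)r^2$ on. The point $p$ is the image of $b(t)$ under the chart.
\end{proof}

\section{Long time existence and subconvergence}\label{S5}

We call a drop \emph{$\eta$-round} if, in some chart $\Phi_{p,r}$, its free surface is a radial graph $\{(1+u(\omega))\omega:\omega\in\Sp^n_+\}$ with $\|u\|_{C^4}\le\eta$. Let $\eta$ and $r$ be small. Then the image of the double under the chart is $C^2$-close to a ball, and hence convex. So an $\eta$-round drop is convex, has diameter at most $3r$, and has aspect ratio at most $\Lambda_1=3(n+1)$.

\begin{lemma}\label{round}
For each $\eta>0$ there is $\gamma>0$ such that a controlled drop with $r\le\gamma$ is $\eta$-round if
\[
\|V\|^2\le\gamma r^{n-2}\qquad\text{or}\qquad|M|\le(1+\gamma)|\Sp^n_+|\,r^n .
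\]
\end{lemma}

\begin{proof}
Take counterexamples with $\gamma\to0$ and rescale them by $1/r$. A subsequence converges smoothly to a drop in a half-space. Its double is a closed embedded $C^2$ hypersurface enclosing the volume $\omega_{n+1}$. It has constant mean curvature, or it has area at most $|\Sp^n|$. By Alexandrov's theorem or the isoperimetric theorem it is a unit sphere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a small $\eta$, and let $\gamma$ be the corresponding constant in Lemma~\ref{round}. Choose $\eta'$ such that $\eta'$-round drops with small $r$ satisfy
\begin{equation}\label{area}
|M|\le(1+\gamma)|\Sp^n_+|\,r^n,
\end{equation}
and let $\gamma'$ correspond to $\eta'$. Controlled drops have area at most $Cr^n$. Put
\[
\tau_1=C_1\Lambda_1+1,\qquad\tau_2=C/\gamma',\qquad C_n=C_1+C_1^2 .
\]
If $\eps_0$ is small, then (\ref{small}) implies that $r\le\min\{\gamma,\gamma'\}$ and that (\ref{tstar}) holds for $t_*=(C_1\Lambda+1+\tau_1+\tau_2)r^2$. It also implies that every $\eta$-round drop of volume radius $r$ satisfies (\ref{tstar}) with $t_*=(\tau_1+1)r^2$.

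By Proposition~\ref{key} and the first equation in (\ref{ev1}), there is a time $t_0$ between $(C_1\Lambda+1)r^2$ and $(C_1\Lambda+1+\tau_2)r^2$ with $\|V\|^2\le\gamma'r^{n-2}$. So $\Omega_{t_0}$ is $\eta'$-round, and (\ref{area}) holds from $t_0$ on. Consequently $\Omega_t$ is $\eta$-round at every time $t\ge t_0$ at which it is controlled. This includes the interval $[t_0,t_0+\tau_1r^2]$.

Suppose that the drops are controlled on $[t_0,t]$, where $t\ge t_0+\tau_1r^2$. Then $\Omega_{t-\tau_1r^2}$ is $\eta$-round, hence convex. We apply Proposition~\ref{key} with this initial drop and find that the drops are controlled on $[t,t+r^2]$. By induction, $T=\infty$, and the drops are controlled and $\eta$-round for all $t\ge t_0$.

The function $\|V\|^2$ is integrable in time, and its derivative is bounded on $[t_0,\infty)$ by (\ref{ev2}). So $\|V\|\to0$. Since $\Sigma$ is compact, the Arzel\`a--Ascoli theorem gives smooth subconvergence to $\eta$-round drops with constant mean curvature.
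\end{proof}

The number $\eta$ in this proof can be made as small as we wish by decreasing $\eps_0$.

\section{Finite time singularities}\label{S6}

The drops in Theorem~\ref{sing} are long columns that stand on the ball. Orthogonality makes such a column slightly thinner at its foot, and the flow amplifies this difference.

\begin{proof}[Proof of Theorem~\ref{sing}]
Let $\sigma>0$ be small and $L$ large, and put $\epsilon=e^{-\sigma L}$ and $\kappa=\epsilon/L$. We dilate so that the ball has radius $1/\kappa$ and center $(0,-1/\kappa)$ in coordinates $(x',z)$. Write $\rho=|x'|$. The cone $\{\rho\le1+\kappa z\}$ has its vertex at the center, so it meets $\Sigma$ orthogonally. We close it smoothly, convexly and rotationally symmetrically within $L\le z\le L+2$. The part outside of the ball is a convex drop $\Omega_0$. Its diameter, area, volume and aspect ratio are all comparable to $L$. In the original scale its diameter is at most $2e^{-\sigma L}$. By Proposition~\ref{exist}, it suffices to exclude $T=\infty$. So assume $T=\infty$.

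\medskip
\emph{Step 1: general estimates.} The solution is rotationally symmetric. We only consider times up to which $R=\max_{M_t}\rho$ is bounded independently of $L$. Then $\partial M_t$ stays in the upper hemisphere of $\Sigma$, and $-1\le z<0$ on it. The function $\nu_1$ solves $(\pt-\Delta)\nu_1=|A|^2\nu_1$. On the half of $M_t$ where $x_1\ge0$, its initial and boundary values are nonnegative. By the strong maximum principle, $\la\nu,\partial_\rho\ra>0$ away from the tip for $t>0$. So the profile curve is a graph over the $z$-axis, and $\nu$ points away from the axis.

The maximum of $\rho$ is not attained on $\partial M_t$, since $\la D\rho,N\ra>0$ there. Hence $R'\le h-(n-1)/R$ almost everywhere.

Write the upper hemisphere as $z=\phi(\rho)$. The field $X=(x',\rho\phi'(\rho))$ is tangent to it, and it satisfies $\Div X=n$, $|X|\le2\rho$ and $|DX|\le C$. Therefore $\int_{M_t}\la X,\nu\ra$ is constant in time and equals $n|\Omega_0|$. Since $\int H\la X,\nu\ra=\int\Div_MX$, we get
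\begin{equation}\label{hcol}
|h|\le C\big(1+R\,L^{-1/2}\|V\|\big),\qquad\text{where}\quad\int_0^\infty\|V\|^2\,dt\le CL .
\end{equation}

For a function $f$ on space-time, we have along the flow
\[
(\pt-\Delta)f=f_t+h\la Df,\nu\ra-\tr_MD^2f,\qquad\tr_MD^2\rho^2=2(n-1+\nu_z^2).
\]
If $f>0$ on $M_t$ initially, then $f$ stays positive provided that two conditions hold. The first is $\la Df,N\ra<0$ at zeros on $\partial M_t$. The second is $(\pt-\Delta)f>0$ at interior zeros where $Df$ is normal to $M_t$.

\medskip
\emph{Step 2: the foot becomes thin.} Let $r_1<r_2<r_3$ solve $y'=h-(n-1)/y$ with the initial values $1+\frac\epsilon4$, $1+\frac\epsilon2$ and $1+2\epsilon$. Then $R\le r_3$. Let
\[
\beta(0)=8e^{-L/4},\qquad\beta'=C_*(1+|h|)\beta .
\]
Let $t_1$ be the first time at which $r_1=\eta$, or $r_3=P$, or $\beta=e^{-L/8}$. The constants will be chosen in the order $P,\eta,C_*,\sigma,L$, each depending only on $n$ and the previous ones. The functions
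\[
f_+=r_1^2+\beta\cosh z-\rho^2,\qquad f_-=\rho^2-r_2^2+\beta\cosh(z-\tfrac34L)
\]
are positive on $M_0$. We claim that they stay positive until $t_1$. On $\partial M_t$ we have
\begin{equation}\label{bdry}
\la Df_+,N\ra=-2\kappa\rho^2+\beta N_z\sinh z<0,
\end{equation}
and $f_->0$ there because the last term of $f_-$ is large. Denote by $s$ the term containing $\beta$ in the function under consideration.

At an interior touching point of $f_+$ we have $\nu=-Df_+/|Df_+|$ and $0\le|Df_+|-2r_1\le s+s/r_1$. Hence
\[
(\pt-\Delta)f_+\ge s\big(\beta'/\beta-1-(1+\eta^{-1})|h|\big).
\]
At a touching point of $f_-$ we have $\nu=Df_-/|Df_-|$. This includes the tip, which cannot cross the level $z=\frac34L$ while $f_->0$ on $M_t$. Here $s\le r_2^2$ and $4(r_2^2-s)\le|Df_-|^2\le4(r_2^2-s)+s^2$. It follows that $\big||Df_-|-2r_2\big|+\nu_z^2\le C(\eta,P)s$, and so
\[
(\pt-\Delta)f_-\ge s\big(\beta'/\beta-C(\eta,P)(1+|h|)\big).
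\]
Both lower bounds are positive if $C_*$ is large. This proves the claim.

Since $f_->0$, the profile is defined for $|z-\frac34L|\le\frac1{16}L$ and satisfies $\rho\ge r_2/2$ there. The area is at most $CL$, so $r_2\le C_0$ for some $C_0=C_0(n)\ge1$. From
\[
(r_j-r_i)'=\frac{n-1}{r_ir_j}\,(r_j-r_i)
\]
we see that $(r_3-r_2)/(r_2-r_1)$ is nonincreasing. Its initial value is $6$, and thus $r_3\le7C_0$. We choose $P=8C_0$, so that the alternative $r_3=P$ does not occur.

The same equation gives $P\ge r_2-r_1\ge\frac\epsilon4e^{t/P^2}$, whence $t_1\le C(1+\sigma L)$. By (\ref{hcol}),
\[
\beta(t_1)\le8e^{-L/4}\exp\big(CC_*(1+\sigma L)\big)<e^{-L/8}
\]
if $\sigma$ is small and $L$ is large. Therefore $r_1(t_1)=\eta$.

\medskip
\emph{Step 3: the foot collapses.} By $R'\le|h|$, (\ref{hcol}) and Gronwall's lemma, $R\le C$ on $[t_1,t_1+1]$. Hence $\int_{t_1}^{t_1+1}h^2\le C_3$, with $C_3=C_3(n)$ independent of $\eta$. We choose $\eta^2=\frac12e^{-C_3}$.

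We now use a variant of the hyperboloid barrier in \cite{Ec}. Let $f=\alpha+\beta\cosh z-\rho^2$, where for $t\ge t_1$
\[
\alpha(t_1)=\eta^2,\qquad\alpha'=h^2\alpha-1,\qquad\beta'=(2+|h|+h^2)\beta .
\]
Then $f=f_+>0$ at time $t_1$, and (\ref{bdry}) holds for $f$. At a zero of $f$ we have $\rho^2=\alpha+s$, and therefore $|h||Df|\le1+h^2(\alpha+s)+|h|s$. This gives
\[
(\pt-\Delta)f\ge2(n-1)-2+s>0 .
\]
So $f$ stays positive. But at the time $t_1+1$ we have $\alpha\le-\eta^2$ and $\beta\le Ce^{-L/8}$. For large $L$ this forces $f<0$ on $\partial M_{t_1+1}$, a contradiction.
\end{proof}

\section{Motion along the support and convergence}\label{S7}

In this section we dilate by $1/r$, so that the support is $r^{-1}\Sigma$ and time is measured in units of $r^2$. The symbols $S$ and $H_\Sigma$ still refer to the original $\Sigma$. For $t\ge t_0$ we write $M_t$ as a radial graph of $1+u$ in the chart $\Phi_{p(t),r}$. The function $u$ lies in the space $C^{2,\alpha}_N(\Sp^n_+)$ of functions with vanishing normal derivative, and its norm is at most $C(\eta+r)$. Since the drops are controlled, interpolation gives
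\begin{equation}\label{interp}
\|V\|_{C^\alpha}\le C_\theta\|V\|^\theta\qquad\text{for every }\theta\in(0,1).
\end{equation}

We use the Lyapunov--Schmidt reduction known from the construction of small hemispheres of constant mean curvature, see \cite{BF,Fa,Mo}. Let $\Phi$ be close to the identity in $C^5$. For $u\in C^{2,\alpha}_N$, consider the image under $\Phi$ of the region below the radial graph of $1+u$. Let $H$ be the mean curvature of its free surface, $|\Omega|$ its volume, and $\bar x'\in\R^n$ the first $n$ coordinates of its barycenter. For $h\in\R$ and $\mathbf a\in\R^n$ put
\[
\mathcal G(\Phi;u,h,\mathbf a)=\big(H-h+\la\mathbf a,\omega\ra,\ |\Omega|-\tfrac12\omega_{n+1},\ \bar x'\big)\in C^\alpha(\Sp^n_+)\times\R\times\R^n .
\]

\begin{lemma}\label{model}
For $\Phi$ near the identity, the equation $\mathcal G=0$ has a unique solution $(u_\Phi,h_\Phi,\mathbf a_\Phi)$ near $(0,n,0)$. It is Lipschitz in $\Phi$, and we call it the \emph{model drop} of $\Phi$. If $\Omega_t$ is written in the chart $\Phi=\Phi_{p(t),r}$ as above and $\tilde\Phi$ is near the identity, then
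\begin{equation}\label{compare}
\|u-u_{\tilde\Phi}\|_{C^{2,\alpha}}+|h-h_{\tilde\Phi}|+|\mathbf a_{\tilde\Phi}|\le C\big(\|V\|_{C^\alpha}+\|\Phi-\tilde\Phi\|_{C^5}\big).
\end{equation}
\end{lemma}

\begin{proof}
At $(\mathrm{id};0,n,0)$ the linearization is
\[
(u,h,\mathbf a)\mapsto\Big(-\Delta u-nu-h+\la\mathbf a,\omega\ra,\ \int u,\ \frac2{\omega_{n+1}}\int u\,\omega'\Big),
\]
where $\omega'$ denotes the first $n$ coordinates of $\omega$. The Neumann kernel of $\Delta+n$ on $\Sp^n_+$ is spanned by these coordinates, so the linearization is invertible. The claims follow from the inverse function theorem, because $\mathcal G(\Phi;u,h,0)=(-V,0,0)$ for the drop $\Omega_t$.
\end{proof}

\begin{lemma}\label{gap}
Let $\eta$ and $r$ be small and $t\ge t_0$. Let $e_1,\dots,e_n$ be an orthonormal basis of $T_{p(t)}\Sigma$, and let $X_i$ be vector fields with $|X_i-e_i|\le Cr$ on $M_t$. Then
\[
\dt\|V\|^2\le-c\|V\|^2+C\sum_i\Big(\int_{M_t}V\la X_i,\nu\ra\Big)^2 .
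\]
\end{lemma}

\begin{proof}
The Neumann eigenvalues of $\Sp^n_+$ are $0,n,2(n+1),\dots$. So every function $f$ on $\Sp^n_+$ satisfies
\[
\int\big(|\nabla f|^2-nf^2\big)\ge c\|f\|_{H^1}^2-C\Big(\int f\Big)^2-C\sum_i\Big(\int f\la e_i,\omega\ra\Big)^2 .
\]
This inequality is stable under small changes of the metric, of the potential and of the test functions. By the trace inequality, it is also stable under the addition of a small boundary term. We apply it in (\ref{ev2}), noting that $\int V=0$ and that $\sup|V|\le C(\eta+r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{motion}]
\emph{The law of motion.} In coordinates $(y,z)$ at $p=p(t)$, the support is the graph $z=-\phi(y)$, where
\[
\phi(y)=\tfrac r2S(y,y)+\tfrac{r^2}6\nabla S(y,y,y)+O(r^3)
\]
with the same error for the derivatives. For a unit vector $e\in T_p\Sigma$, the Killing field
\[
X_e(y,z)=\big(e+rz\,Se,\ -r\la Se,y\ra\big)
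\]
satisfies $\la X_e,N\ra=\frac{r^2}2(\nabla_eS)(y,y)+O(r^3)$ on $D$. For the unit ball $B\subset\R^n$ we have
\[
n\int_By_iy_j-\int_{\partial B}y_iy_j=-\frac{2\omega_n}{n+2}\,\delta_{ij}.
\]
Put $\Theta=r+\|u\|_{C^1}+|h-n|$. The divergence terms in (\ref{balance}) vanish for Killing fields, so
\begin{equation}\label{force}
\int_M(h-H)\la X_e,\nu\ra=-\frac{\omega_n}{n+2}\,r^2\,\nabla_eH_\Sigma(p)+O(r^2\Theta).
\end{equation}
Lemma~\ref{gap} now gives $\|V\|\le C(r^2+e^{-c(t-t_0)})$. From (\ref{compare}) with $\tilde\Phi=\mathrm{id}$ and (\ref{interp}) with $\theta=\frac12$ we get $\Theta\le C(r+e^{-c(t-t_0)/2})$.

The barycenter $\bar x$ of $\Omega_t$ moves with the velocity $|\Omega|^{-1}\int V(x-p)$. On $M_t$ we have $\la x-p,e\ra=\la X_e,\nu\ra+O(\Theta)$. The derivative at $\bar x$ of the projection onto the support is the orthogonal projection onto $T_p\Sigma$, up to $O(r)$. Hence
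\begin{align*}
\la p',e\ra&=\frac2{\omega_{n+1}}\int_{M_t}V\la X_e,\nu\ra+O(\Theta\|V\|)\\
&=-\frac{2\omega_n}{(n+2)\omega_{n+1}}\,r^2\,\nabla_eH_\Sigma(p)+O\big(r^3+e^{-c(t-t_0)/2}\big).
\end{align*}
Scaling back gives the stated estimate.

\medskip
\emph{Convergence.} Let $\mathbf a(p,r)\in T_p\Sigma$ belong to the model drop of $\Phi_{p,r}$. It is smooth in $(p,r)$ up to $r=0$. Since $V\to0$, estimate (\ref{compare}) with $\tilde\Phi=\Phi$ shows that $\mathbf a(p(t),r)\to0$ and that $\Omega_t$ approaches the model drop at $p(t)$. So it suffices to prove that $p(t)$ converges.

Formula (\ref{force}) also holds for model drops, for which $h_\Phi-H=\la\mathbf a,\omega\ra$ and $\Theta\le Cr$. It gives
\[
r^{-2}\mathbf a(p,r)=-\frac{2\omega_n}{(n+2)\omega_{n+1}}\nabla H_\Sigma(p)+O(r).
\]
In particular, the left hand side extends smoothly to $r=0$. If $H_\Sigma$ is a Morse function and $r$ is small, then $\mathbf a(\cdot,r)$ has finitely many zeros by the implicit function theorem. The limit set of $p(t)$ is connected, so it is a single point.

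If $\Sigma$ is analytic, we follow Simon \cite{Si}. By the analytic implicit function theorem, the area $\mathcal A(p)$ of the model drop is an analytic function of $p$. All model drops have the same volume, so the first variation formula gives $|\nabla\mathcal A|\le C|\mathbf a|$. By (\ref{compare}) and (\ref{interp}), we have $|\nabla\mathcal A(p(t))|\le C\|V\|^\theta$. Taylor expansion of the area minus $h_\Phi$ times the volume at the model drop also gives
\[
\big||M_t|-\mathcal A(p(t))\big|\le C\|V\|^{2\theta}.
\]
Let $\mathcal A_\infty=\lim|M_t|$. The inequality of \L ojasiewicz \cite{Lo} provides $\gamma\in(0,1]$ such that $|\mathcal A-\mathcal A_\infty|\le C|\nabla\mathcal A|^{1+\gamma}$ near the compact limit set of $p(t)$. Choose $\theta$ with $s=(1+\gamma)\theta>1$. For large $t$, the function $y=|M_t|-\mathcal A_\infty$ then satisfies $y\le C\|V\|^s$ and $y'=-\|V\|^2$. Hence $-(y^{1-1/s})'\ge c\|V\|$ as long as $y>0$. So $\|V\|$ is integrable in time, and the barycenter converges.
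\end{proof}

\section{A flow without a limit}\label{S8}

We perturb the round sphere so that the drop is caught in a groove which spirals towards the equator. The model is the classical example of a smooth gradient flow with a circle of limit points, see \cite{PM}.

\begin{proof}[Proof of Theorem~\ref{wander}]
Let $n=2$. For $p\in\Sp^2$ let $C_p$ be the spherical cap of volume radius $r$ outside of the unit ball which is orthogonal to $\Sp^2$ and has its axis through $p$. Let $h_0$ be its mean curvature, and let $D_p$ be the disc that it covers on $\Sp^2$. Denote by $\theta$ the longitude, and by $s$ the latitude minus the angular radius of $D_p$. We let $\Sigma$ be the radial graph of $1+\varphi$, where $\varphi=0$ for $s\le0$ and
\[
\varphi=-\kappa\,\chi(s)\,e^{-1/s}\Big(1+\tfrac45\,2^{1/4}\cos(\theta-1/s)\Big)\qquad\text{for }s>0 .
\]
Here $\chi$ is a cutoff function with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. The constant $\kappa>0$ is so small that $\Sigma$ is strictly convex. As $r$ varies near $0$, these supports lie in a compact family. We can therefore fix $r$ so small that Theorem~\ref{main} and Lemmas~\ref{model} and \ref{gap} apply to all $\eta$-round initial drops of volume radius $r$. From now on, constants may depend on $r$.

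Let $d$ and $\theta$ be the latitude and a continuous longitude of $p=p(t)$. For small $d$, the support is round near $p$, and the maximum of $s$ on $D_p$ is $d$. Put $\vartheta=\theta-1/d-\pi/8$. With a small $d_0$, consider the conditions
\begin{equation}\label{trap}
0<d\le d_0,\qquad D\subset\{s\le1.01d\},\qquad\|V\|\le e^{-0.9/d},\qquad\tfrac34\pi\le\vartheta\le\tfrac{15}{16}\pi .
\end{equation}

\medskip
\emph{Step 1: reduction to an ordinary differential equation.} Assume (\ref{trap}) at a time $t\ge t_0$. Let $\Sigma_d$ be the support obtained by cutting off $\varphi$ between $s=1.01d$ and $s=1.02d$. Its distance from $\Sp^2$ in $C^k$ is at most $C_ke^{-0.97/d}$. By Lemma~\ref{initial}, the drop lies over $D$, where $\Sigma$ and $\Sigma_d$ agree. So we may use the chart of $\Sigma_d$ in (\ref{compare}), and take for $\tilde\Phi$ the chart of $\Sp^2$, whose model drop is $C_p$. With (\ref{interp}) we find that $M_t$ is within $Ce^{-0.8/d}$ of $C_p$ in $C^{2,\alpha}$, and that $|h-h_0|\le Ce^{-0.8/d}$. In particular, the second condition in (\ref{trap}) holds with room to spare.

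For $e\in T_p\Sp^2$, the rotation field $X_e(x)=\la x,p\ra e-\la x,e\ra p$ satisfies $\la X_e,N\ra=-X_e\varphi+O(e^{-1.9/d})$ on $D$. Hence (\ref{balance}) gives
\[
\int_{M_t}V\la X_e,\nu\ra=-\nabla_e\mathcal E(p)+O(e^{-1.7/d}),\qquad\mathcal E(p)=h_0\int_{D_p}\varphi-\int_{\partial D_p}\varphi .
\]
On the cap $C_p$, the function $\la x,e\ra$ is a fixed positive multiple of $\la X_e,\nu\ra$. The formula for the velocity of the barycenter therefore yields, with a constant $k_0>0$,
\begin{equation}\label{ode}
p'=-k_0\nabla\mathcal E(p)+O(e^{-1.7/d}).
\end{equation}
We have $|\nabla\mathcal E|\le Ce^{-0.97/d}$. So Lemma~\ref{gap} gives $\dt\|V\|^2\le-c\|V\|^2+Ce^{-1.94/d}$, while $\dt e^{-1.8/d}=o(e^{-1.8/d})$ as $d\to0$. Thus the third condition in (\ref{trap}) cannot be the first to fail.

\medskip
\emph{Step 2: the groove.} Let $y$ be the arclength on $\partial D_p$, measured from its northernmost point. Then $s=d-y^2/(2R)+O(y^4)$, where $R=R(d)$ is smooth and positive. For $\operatorname{Re}\zeta>0$ and $j\in\{0,1\}$, the substitution $y=d\cdot\tilde y$ and dominated convergence give
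\[
\int_{\partial D_p\cap\{s>0\}}e^{-\zeta/s+ij\theta}=d\,\sqrt{2\pi R/\zeta}\;e^{-\zeta/d+ij\theta(p)}\,(1+o(1))\qquad\text{as }d\to0 .
\]
Differentiating the integral in $\theta(p)$ multiplies it by $ij$. Differentiating it in $d$ multiplies the leading term by $\zeta d^{-2}$, by the same substitution. The corresponding integrals over $D_p$ are smaller by a factor $O(d^2)$. We apply this with $(\zeta,j)=(1,0)$ and $(1+i,1)$, and note that $(1+i)^{-1/2}=2^{-1/4}e^{-i\pi/8}$. Then (\ref{ode}) becomes
\[
d'=-k\,d^{-1}e^{-1/d}\big(\Gamma(\vartheta)+o(1)\big),\qquad\theta'=k\,d\,e^{-1/d}\big(\tfrac45\sin\vartheta+o(1)\big),
\]
where $k>0$ and $\Gamma(\vartheta)=1+\frac45(\cos\vartheta-\sin\vartheta)$. Consequently
\[
\vartheta'=\theta'+d^{-2}d'=-k\,d^{-3}e^{-1/d}\big(\Gamma(\vartheta)+o(1)\big).
\]
Since $\Gamma(\frac34\pi)<0<\Gamma(\frac{15}{16}\pi)$, the last condition in (\ref{trap}) is preserved. In this range of $\vartheta$ we have $c\,d\,e^{-1/d}\le\theta'\le C$. From $1/d=\theta-\vartheta-\pi/8$ we see that $1/d$ stays finite and never drops below $1/d(t_0)-1$.

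So if (\ref{trap}) holds at $t_0$ with $d(t_0)\le d_0/2$, then it holds forever. If $\theta$ were bounded, then $d$, and hence $\theta'$, would be bounded away from zero, which is impossible. Therefore $\theta\to\infty$ and $d\to0$. The limits of $M_t$ are exactly the caps $C_p$ with $p$ on the equator.

\medskip
\emph{Step 3: the initial drop.} Choose $p$ with a very small latitude $d>0$ and with $\vartheta=\frac78\pi$. Let $\Omega_0$ be the model drop of $\Sigma_d$ at $p$. It is smooth by elliptic regularity. By Lemma~\ref{model}, it is within $Ce^{-0.97/d}$ of $C_p$, and $\|V\|\le Ce^{-0.97/d}$. So it is a convex drop for $\Sigma$ as well, and it satisfies (\ref{small}).

The time $t_0$ and the curvature on $[0,t_0]$ are bounded independently of $d$. This follows from the short time theory near $t=0$ and from Proposition~\ref{curv} afterwards. By (\ref{ev2}), we have $\|V\|\le Ce^{-0.97/d}$ on $[0,t_0]$. The displacement of the barycenter and the volume of the symmetric difference of $\Omega_0$ and $\Omega_{t_0}$ obey the same bound. Both drops are uniformly Lipschitz radial graphs, so their Hausdorff distance is at most a positive power of this bound. Hence (\ref{trap}) holds at $t_0$ with $d(t_0)\le d_0/2$ if $d$ is small enough.
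\end{proof}

\appendix
\section{Further calculations}

\begin{lemma}\label{app}
Let $g$ be $\eps$-close to the Euclidean metric in $C^2(B_{20})$. Let a hypersurface in $B_{15}$ move with the normal velocity $h-H$ with respect to $g$. In terms of its Euclidean normal $\nu$ and second fundamental form $A$, its Euclidean normal velocity is
\[
v=h\,a_0(x,\nu)-a(x,\nu)\cdot A-f(x,\nu),
\]
where $a$ is symmetric and $a\nu=0$. The functions $a_0-1$, $a-(\mathrm{Id}-\nu\otimes\nu)$, $f$ and their first derivatives in $x$ are $O(\eps)$. Let $|\xi|\le C$ and $q=\la x-\xi,\nu\ra$. In the Euclidean normal parametrization we have, at every point where $\nabla q=0$,
\[
\pt q-a\cdot\nabla^2q=h-2a\cdot A+q\,a\cdot A^2+O\big(\eps(1+|h|+|A|)\big).
\]
\end{lemma}

\begin{proof}
The formula for the mean curvature of a level set gives the expression for $v$, with
\[
a_0=(g^{ij}\nu_i\nu_j)^{1/2},\qquad a^{ij}=g^{ij}-a_0^{-2}g^{ik}\nu_k\,g^{jl}\nu_l,\qquad f=-a^{ij}\Gamma^k_{ij}\nu_k .
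\]
Let $X$ be the tangential part of $x-\xi$. We have $\nabla q=AX$ and, by the Codazzi equation,
\[
\nabla^2q=A+\nabla_XA-qA^2 .
\]
Since $\pt\nu=-\nabla v$, we also have $\pt q=v-\nabla_Xv$. If $\nabla q=0$, then $\nabla_X\nu=AX=0$. So the dependence of the coefficients on $\nu$ does not contribute to $\nabla_Xv$, and
\[
\nabla_Xv=-a\cdot\nabla_XA+O\big(\eps(1+|h|+|A|)\big).
\]
The terms containing $\nabla_XA$ cancel in $\pt q-a\cdot\nabla^2q$, and the claim follows.
\end{proof}

For a double, the lemma is applied on each side of $\{z=0\}$. On the lower side we use the reflected metric.

\end{document}
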